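# Validity of the Zakharov–Kuznetsov Equation and Stable Solitary Rossby Waves on Periodic Zonal Jets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Zakharov–Kuznetsov equation is a long wave limit of the barotropic quasigeostrophic equation on the whole plane when the zonal meanflow is periodic in latitude. Waves of amplitude $\epsilon^2$ are approximated with relative error $O(\epsilon)$ over times of order $\epsilon^{-3}$. An explicit flow with constant $\beta$ shows that all coefficients of the limit equation can be nonzero. Over periodic zonal ridges we also construct exact, exponentially localized monopoles for every value of the pseudomomentum, and show that they form Lyapunov stable sets. In that setting the Zakharov–Kuznetsov lump keeps its shape under the full dynamics for all time.

## 1 Introduction

The atmospheres of the giant planets are organized into many alternating zonal jets, and long-lived eddies are embedded in these jets. A basic model containing both is the barotropic quasigeostrophic equation [21]

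$$\vartheta_t+J(\Psi,\vartheta)=0,\qquad \vartheta=\Delta\Psi-F\Psi+f(y). \tag{1}$$

Here $\Psi$ is the stream function, $\vartheta$ the potential vorticity, $F$ the Froude number, and $J(g,h)=g_xh_y-g_yh_x$. The function $f$ includes the planetary rotation and any zonally uniform topography.

The classical localized solutions of (1) are the dipolar modons [17]. Orbital stability of such dipoles has been proved for constant $f$ [15]. Weakly nonlinear theory in a channel leads to the Korteweg–de Vries equation [22], which is one-dimensional. To describe eddies localized in both directions, Gottwald [10] proposed the Zakharov–Kuznetsov (ZK) equation [23]

$$A_T-\mu AA_X-\xi A_{XXX}-\zeta A_{XYY}=0, \tag{2}$$

written here in a moving frame. He derived it formally for one narrow jet, and left open whether its solutions, in particular its lumps, stay close to solutions of (1). Formal derivations of related equations followed, for example [6, 24].

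Gottwald and Pelinovsky [11] later re-examined meanflows which become constant at infinity. For meridionally localized modes they showed that $\zeta=0$. They also found $\mu=0$, by parity for symmetric jets and numerically otherwise, and concluded that (2) is not a valid model in that setting. Rigorous derivations of (2) exist in plasma physics [16], but we know of none for Rossby waves.

We show that the obstruction disappears when the single jet is replaced by a periodic array of jets.

* Every simple periodic long wave mode gives an equation (2) with $\xi\zeta\ne0$, and (2) approximates (1) on its full natural time scale (Theorem 1). This includes the equation of [10, 11], with constant $\beta=f'$, for which we give an example with $\mu\neq0$ and $\xi,\zeta>0$.
* If $\mu\ne0$ for the lowest mode, which requires ridges, then (1) has stable sets of smooth monopolar solitary waves. No smallness of the waves is assumed (Theorem 2).
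* Under the same condition the ZK lump persists in (1) for all time (Theorem 3).

Our tools have several sources. The conserved functionals are those of Arnold [1] and of McIntyre and Shepherd [20]. Modulating such a functional around a time-dependent flow is an idea of Grenier [12] and Brenier [3] for the hydrostatic limit. Stability through constrained minimization follows [5, 18], and [4] for vortices. Long wave limits of minimizers were studied in [8], and band edge asymptotics for other equations in [2, 13].

Section 2 fixes the setting. Section 3 derives and justifies the ZK equation, and Section 4 treats solitary waves. Section 5 discusses the scope of the results.

## 2 Barotropic Quasigeostrophic Equation

Put $\Psi=-\int_0^yU+\psi$ and $\vartheta=Q(y)+q$, where $Q=f-U'+F\int_0^yU$. Then (1) becomes

$$q_t+Uq_x+b\psi_x+J(\psi,q)=0,\qquad q=\Delta\psi-F\psi,\qquad (x,y)\in\mathbb R^2. \tag{3}$$

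We assume throughout that $F>0$, that $U$ and $f'$ are smooth and $2\pi$-periodic, and that the Rayleigh–Kuo condition holds:

$$b:=Q'=f'-U''+FU>0 .$$

We write $\langle\cdot\rangle$ for the mean over a period, $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\mathbb R^2)$, and $\|\cdot\|_p$ for the $L^p$ norm. With $K=(F-\Delta)^{-1}$ we have $\psi=-Kq$, and $\|q\|$ is equivalent to $\|\psi\|_{H^2}$. The letters $C$ and $\kappa$ denote positive constants independent of $\epsilon$.

A solution of (3) means one with $q\in C(\mathbb R;H^3)$. Each $q(0)\in H^3$ gives a unique solution, by the classical argument for planar Euler flow [19]. Indeed, $\nabla K$ has an integrable kernel, so $\|q\|$ and $\|q\|_\infty$ grow at most exponentially. The usual logarithmic estimate then controls the $H^3$ norm.

## 3 Nonlinear Wave Equation

### 3.1 Linear Dispersion Relation

For $c<\min U$ set

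$$W_c=U-c,\qquad V_c=b/W_c,\qquad L_c=-\partial_y^2+F-V_c .$$

Linear waves $e^{ik(x-ct)}\varphi(y)$ satisfy $(L_c+k^2)\varphi=0$. We call $(c_0,\varphi)$ a *long wave mode* if the kernel of $L_{c_0}$ on $2\pi$-periodic functions is one-dimensional and spanned by the real function $\varphi$. We omit the subscript when $c=c_0$.

Such a mode always exists. The lowest periodic eigenvalue of $L_c$ decreases strictly in $c$ and tends to $F$ as $c\to-\infty$. It tends to $-\infty$ as $c\uparrow\min U$, because $\langle V_c\rangle\to\infty$. It therefore vanishes at exactly one $c_0$, where it is simple and $\varphi>0$. We call this the *ground mode*.

For any long wave mode we have $\langle\varphi\varphi'\rangle=0$, so there is a periodic $\chi$ with $L\chi=2\varphi'$. Define

$$I=\Big\langle\frac{V\varphi^2}{W}\Big\rangle,\qquad I\xi=\langle\varphi^2\rangle,\qquad I\zeta=\langle\varphi^2+2\varphi\chi'\rangle,\qquad I\mu=-\Big\langle\frac{V'\varphi^3}{W}\Big\rangle. \tag{4}$$

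Clearly $I>0$ and $\xi>0$.

**Lemma 1.** *Every long wave mode has $\zeta\neq0$. For the ground mode, the function $z(y)=y+\chi/\varphi$ satisfies $z'=I\zeta/\varphi^2$, and $I\zeta=\langle\varphi^{-2}\rangle^{-1}>0$.*

*Proof.* Since $L(y\varphi)=-2\varphi'$, the function $y\varphi+\chi$ is annihilated by $L$. It is unbounded, hence independent of $\varphi$. Their Wronskian $\varphi^2+\varphi\chi'-\varphi'\chi$ is thus a nonzero constant, and its mean is $I\zeta$. If $\varphi>0$, the Wronskian equals $\varphi^2z'$, and $\langle z'\rangle=1$. ∎

For the decaying modes of [11], the choice $\chi=-y\varphi$ is admissible and gives $\zeta=0$. Periodicity excludes this choice.

### 3.2 Weakly Nonlinear Model

From now on we work in the frame moving with speed $c_0$, which replaces $U$ by $W$ in (3). Put $X=\epsilon x$, $Y=\epsilon y$, $T=\epsilon^3t$. Let $A\in C([0,T_0];H^{10})$ solve (2) with the coefficients (4). Such solutions exist locally by the energy method. When $\zeta>0$ they exist for every $T_0$ [9].

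Consider

$$\psi^a=\epsilon^2\varphi A+\epsilon^3\chi A_Y+\epsilon^4\psi_2(X,Y,T,y),\qquad q^a=\Delta\psi^a-F\psi^a .$$

In $s=q^a+V\psi^a$ the orders $\epsilon^2$ and $\epsilon^3$ cancel, because $L\varphi=0$ and $L\chi=2\varphi'$. Hence

$$s=\epsilon^4s_2+O(\epsilon^5),\qquad s_2=-L\psi_2+\varphi A_{XX}+(\varphi+2\chi')A_{YY}.$$

Since $b=WV$, the residual of $\psi^a$ in (3) is

$$\begin{aligned}\mathcal R&=q^a_t+Ws_x-V'\psi^a\psi^a_x+J(\psi^a,s)\\&=\epsilon^5\big(-V\varphi A_T+W\partial_Xs_2-V'\varphi^2AA_X\big)+O(\epsilon^6).\end{aligned}$$

By (2), the term of order $\epsilon^5$ vanishes if

$$L\psi_2=\Big(\varphi-\xi\frac{V\varphi}{W}\Big)A_{XX}+\Big(\varphi+2\chi'-\zeta\frac{V\varphi}{W}\Big)A_{YY}-\frac{\mu V\varphi+V'\varphi^2}{2W}A^2 .$$

The definitions (4) say precisely that the three coefficients on the right are orthogonal to $\varphi$. We may therefore take $\psi_2=\chi_1A_{XX}+\chi_2A_{YY}+\chi_3A^2$ with smooth periodic $\chi_j(y)$.

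What remains of $\mathcal R$ is a finite sum. Each term is a product of $\epsilon^j$ with $j\ge6$, a smooth periodic function of $y$, and a nonconstant monomial in $A$ and its spatial derivatives up to order seven. Passing to the $L^2$ norm in $(x,y)$ costs a factor $\epsilon^{-1}$, so

$$\|\mathcal R\|\le C\epsilon^5\qquad(0\le T\le T_0). \tag{5}$$

### 3.3 Error Estimate

**Theorem 1.** *Let $(c_0,\varphi)$ be any long wave mode, let $A$ be as above, and put $\psi^\epsilon=\epsilon^2A(\epsilon x,\epsilon y,\epsilon^3t)\varphi(y)$ in the moving frame. There are $C,\epsilon_0>0$ such that, for $0<\epsilon\le\epsilon_0$, every solution of (3) satisfies*

$$\sup_{0\le t\le T_0/\epsilon^3}\|\psi(t)-\psi^\epsilon(t)\|_{H^2}\le C\big(\epsilon^2+\|\psi(0)-\psi^\epsilon(0)\|_{H^2}\big).$$

For $A\ne0$ the norm of $\psi^\epsilon$ is of order $\epsilon$. An initial error $O(\epsilon^2)$ thus gives a relative error $O(\epsilon)$. No bound on higher derivatives of the initial error is needed.

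*Proof.* Let $\Theta=Q+q^a$, $\rho=\psi-\psi^a$ and $r=\vartheta-\Theta=\Delta\rho-F\rho$. Since $H^{10}\subset W^{8,\infty}$, for small $\epsilon$ we have, uniformly,

$$\kappa\le\Theta_y\le C,\qquad|\Theta_{yy}|\le C,\qquad|\Theta_x|+|\Theta_t|+|\Theta_{xy}|+|\Theta_{ty}|\le C\epsilon^3 .$$

Let $\eta(x,\sigma,t)$ be the latitude at which $\Theta(x,\cdot,t)$ takes the value $\sigma$. Then $\eta_\sigma=1/\Theta_y$, $\eta_x=-\Theta_x/\Theta_y$ and $\eta_t=-\Theta_t/\Theta_y$, all evaluated at $y=\eta$. Consequently, for all $\sigma\in\mathbb R$,

$$\kappa\le\eta_\sigma\le C,\qquad|\eta_{\sigma\sigma}|\le C,\qquad|\eta_x|+|\eta_{x\sigma}|+|\eta_{t\sigma}|\le C\epsilon^3 . \tag{6}$$

Define

$$\Sigma=\int_\Theta^\vartheta\big(\eta(x,\sigma,t)-y\big)\,d\sigma=r^2\int_0^1(1-\tau)\,\eta_\sigma(x,\Theta+\tau r,t)\,d\tau .$$

Then $\kappa r^2\le\Sigma\le Cr^2$, and the first derivatives of $\Sigma$ are integrable.

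Let $D=\partial_t+u\partial_x+v\partial_y$, with the exact velocity $(u,v)=(W-\psi_y,\psi_x)$. The endpoints contribute nothing to $D\Sigma$, because $D\vartheta=0$ and $\eta(x,\Theta,t)=y$. Hence

$$D\Sigma=\int_\Theta^\vartheta(\eta_t+u\eta_x-v)\,d\sigma, \tag{7}$$

where $u$ and $v$ are evaluated at $(x,y,t)$.

Write $u=u^a-\rho_y$ and $v=v^a+\rho_x$, where $(u^a,v^a)=(W-\psi^a_y,\psi^a_x)$ is bounded. At $\sigma=\Theta$,

$$\eta_t+u^a\eta_x-v^a=-\frac{\Theta_t+u^a\Theta_x+v^a\Theta_y}{\Theta_y}=-\frac{\mathcal R}{\Theta_y}.$$

By (6), the left side varies by at most $C\epsilon^3|r|$ over the interval of integration. Therefore

$$|D\Sigma+\rho_xr|\le C\big(|\mathcal R||r|+\epsilon^3r^2+\epsilon^3|\rho_y||r|\big).$$

We now integrate over the plane. The velocity is bounded and divergence free, $\int\rho_x(\Delta\rho-F\rho)=0$, and $\|\rho_y\|\le C\|r\|$. With (5), the quantity $E=\int\Sigma$ satisfies

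$$E'\le C\big(\epsilon^5\sqrt E+\epsilon^3E\big).$$

Gronwall's inequality gives $\|r(t)\|\le C(\|r(0)\|+\epsilon^2)$ for $t\le T_0/\epsilon^3$. Finally, $\|\psi^a-\psi^\epsilon\|_{H^2}\le C\epsilon^2$. ∎

The inequality for $E$ contains no cubic term. This is why the short expansion of Section 3.2 is sufficient.

### 3.4 Examples

**Constant $\beta$.** Let $f'=\beta>0$ and

$$U=\alpha(\cos2y+\cos3y),$$

with $\alpha\neq0$ small, so that $b>0$. Put $W_0=\beta/(1+F)$. At $\alpha=0$ and $c=-W_0$ we have $L_c=-\partial_y^2-1$.

Since $U$ is even, $L_c$ preserves parity. On odd functions the eigenvalue $0$ is simple and has nonzero derivative in $c$. The implicit function theorem gives an analytic $c_0(\alpha)$ and an odd null function $\varphi=\sin y+O(\alpha)$. Expanding $b/W$ gives

$$V=1+F+\frac{\alpha}{W_0}\Big(\frac32+3\cos2y+8\cos3y\Big)+O(\alpha^2).$$

The constant $3/2$, which comes from the shift of $c_0$, is fixed by requiring the bracket to be orthogonal to $\sin^2y$.

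On even functions, the eigenvalue of $L$ near zero is then $-3\alpha/W_0+O(\alpha^2)\neq0$. So $(c_0,\varphi)$ is a long wave mode, and $\chi=-\frac{2W_0}{3\alpha}\cos y+O(1)$. Using $\langle\sin3y\,\sin^3y\rangle=-1/8$, we obtain $I=\frac{1+F}{2W_0}+O(\alpha)$ and

$$\mu=-\frac{6\alpha}{\beta}+O(\alpha^2),\qquad\xi=\frac{\beta}{(1+F)^2}+O(\alpha),\qquad\zeta=\frac{4\beta^2}{3(1+F)^3\alpha}+O(1).$$

For each fixed small $\alpha>0$, Theorem 1 thus justifies the standard nonlinear ZK equation, including its lumps. For $\alpha<0$ it justifies the version with $\xi\zeta<0$.

A higher mode is needed here. For constant $\beta$, the function $W=U+\beta/F$ satisfies $(F-\partial_y^2)W=b>0$. So $W>0$, and the ground mode is $c_0=-\beta/F$, $\varphi=W$. It has $I\mu=2\langle(FW-W'')W'\rangle=0$.

**Zonal ridges.** Let $U=\alpha\sin y$ and $f'=\beta+\alpha\cos y$, and now put $W_0=\beta/F$. Up to errors $O(\alpha^2)$, the ground mode has

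$$c_0=-W_0,\qquad V=F+\frac\alpha{W_0}(\cos y+\sin y),\qquad\varphi=1+\frac\alpha{W_0}(\cos y+\sin y).$$

Since $\langle V'\rangle=0$ exactly,

$$I\mu=-\frac{\alpha^2}{W_0^3}\big\langle(\cos y-\sin y)(3\cos y+2\sin y)\big\rangle+O(\alpha^3)=-\frac{\alpha^2}{2W_0^3}+O(\alpha^3).$$

Arbitrarily weak jets and ridges can therefore make the ground mode nonlinear.

## 4 Solitary Waves

In this section $(c_0,\varphi)$ is the ground mode, and **we assume $\mu\ne0$**.

### 4.1 Conserved Quantities and Results

Let $\Phi_c(y)=\int_0^yW_c$ and $\Phi=\Phi_{c_0}$. Define the meridional displacement $\theta(y,q)=Q^{-1}(Q(y)+q)-y$ and the densities

$$p(y,q)=\int_0^q\theta(y,\sigma)\,d\sigma,\qquad h(y,q)=\int_0^q\big[\Phi(y+\theta(y,\sigma))-\Phi(y)\big]\,d\sigma .$$

Both are periodic in $y$ and vanish to second order at $q=0$. Their second derivatives

$$p_{qq}=1/b(y+\theta),\qquad h_{qq}=1/V(y+\theta)$$

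lie between positive constants. The pseudomomentum and pseudoenergy

$$P(q)=\int p(y,q),\qquad H(q)=\int h(y,q)-\tfrac12(q,Kq)$$

therefore have Lipschitz derivatives on $L^2$, and $\kappa\|q\|^2\le P(q)\le C\|q\|^2$.

Both functionals are conserved. The computation leading to (7) gives $Dp=-\psi_xq$ and $Dh=-W\psi_xq$. Moreover $\int\psi_xq=0$, and (3) gives $\frac{d}{dt}\frac12(q,Kq)=-\int W\psi_xq$.

For $\delta>0$ put

$$m(\delta)=\inf\{H(q):q\in L^2,\ P(q)=\delta\}\ge-C\delta,$$

and let $\mathcal M_\delta$ be the set of minimizers.

**Theorem 2.** *For every $\delta>0$ the set $\mathcal M_\delta$ is nonempty, and the following hold.*

*(i) Each $q\in\mathcal M_\delta$ gives an exact solution $q(x-ct,y)$ of (3) in the original frame, with $c<c_0$. Its perturbation stream function $\psi$ is smooth, decays exponentially in all directions and never vanishes. The potential vorticity is a smooth, strictly monotone function of the total co-moving stream function.*

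*(ii) For each $\nu>0$ there is $\nu'>0$ such that every solution with $\operatorname{dist}_{L^2}(q(0),\mathcal M_\delta)<\nu'$ satisfies $\operatorname{dist}_{L^2}(q(t),\mathcal M_\delta)<\nu$ for all $t\in\mathbb R$.*

To describe the small waves, we introduce the invariants of (2),

$$\mathcal P(A)=\frac I2\int A^2,\qquad\mathcal H(A)=\frac I2\int\Big(\xi A_X^2+\zeta A_Y^2-\frac\mu3A^3\Big).$$

The ZK lump is $S(X+T,Y)$, where

$$\xi S_{XX}+\zeta S_{YY}-S+\tfrac\mu2S^2=0, \tag{8}$$

$\mu S>0$, and $S$ is a decaying function of $X^2/\xi+Y^2/\zeta$.

We use the following known facts [5, 7, 14]. The function $S$ is unique, it minimizes $\mathcal H$ on $\{\mathcal P=\mathcal P(S)\}$, and $\mathcal H(S)<0$. If $\mathcal P(A_n)\to\mathcal P(S)$ and $\limsup\mathcal H(A_n)\le\mathcal H(S)$, then $A_n\to S$ in $H^1$ after translations.

With $z$ from Lemma 1, define

$$\Lambda_\epsilon A=\epsilon^2\varphi(y)A(\epsilon x,\epsilon z(y)).$$

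For smooth $A$ this agrees with the first two terms of $\psi^a$, up to $O(\epsilon^4)$. We measure the relative distance to the lump by

$$d_\epsilon(\psi)=\epsilon^{-1}\inf_{x_0,y_0}\big\|\psi-\epsilon^2\varphi(y)S\big(\epsilon(x-x_0),\epsilon(y-y_0)\big)\big\|_{H^2}.$$

**Theorem 3.** *(i) Let $\delta_\epsilon=\epsilon^2\mathcal P(S)$. As $\epsilon\to0$, the waves in $\mathcal M_{\delta_\epsilon}$ satisfy $d_\epsilon(\psi)\to0$ and $c=c_0-\epsilon^2+o(\epsilon^2)$, uniformly.*

*(ii) For each $\nu>0$ there are $\nu',\epsilon_0>0$ with the following property. If $0<\epsilon\le\epsilon_0$ and a solution of (3) satisfies*

$$\|\psi(0)-\Lambda_\epsilon A_0\|_{H^2}\le\nu'\epsilon^2\quad\text{for some }A_0\text{ with }\|A_0-S\|_{H^2}\le\nu',$$

*then $d_\epsilon(\psi(t))\le\nu$ for all $t\in\mathbb R$.*

### 4.2 Long Wave Asymptotics of the Pseudoenergy

Let $\mathcal L=-\Delta+F-V$. Since $L\varphi=0$ and $\varphi>0$, its quadratic form is

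$$(\psi,\mathcal L\psi)=\int\varphi^2|\nabla(\psi/\varphi)|^2\ge0. \tag{9}$$

For $c\le c_0$ put $\Gamma_c(y,\psi)=Q\big(\Phi_c^{-1}(\Phi_c(y)-\psi)\big)-Q(y)$. Its first two derivatives in $\psi$ are $-V_c$ and $V_c'/W_c$, evaluated at $\Phi_c^{-1}(\Phi_c(y)-\psi)$. Thus, uniformly in $y$, $\psi$ and $c\le c_0$,

$$\Gamma_c=-V_c\psi+O(\psi^2),\qquad\Gamma_c=-V_c\psi+\frac{V_c'}{2W_c}\psi^2+O(|\psi|^3). \tag{10}$$

We write $\Gamma=\Gamma_{c_0}$ and define

$$G(q,\psi)=\int\Big[h(y,q)+q\psi+\tfrac12|\nabla\psi|^2+\tfrac F2\psi^2\Big].$$

The minimum of $G$ over $\psi\in H^1$ is $H(q)$, attained at $\psi=-Kq$. On the other hand, $q\mapsto h(y,q)+q\psi$ is uniformly convex, and it takes its minimum $\int_0^\psi\Gamma(y,\sigma)\,d\sigma$ at $q=\Gamma(y,\psi)$. Setting $N(\psi)=G(\Gamma(\cdot,\psi),\psi)$, we obtain

$$H(q)\le N(\psi)+C\|q-\Gamma(\cdot,\psi)\|^2\qquad\text{for all }\psi\in H^1, \tag{11}$$

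$$H(q)\ge N(\psi)+\kappa\|q-\Gamma(\cdot,\psi)\|^2\qquad\text{for }\psi=-Kq. \tag{12}$$

By (10),

$$N(\psi)-\tfrac12(\psi,\mathcal L\psi)=O(\|\psi\|_3^3),\qquad N(\psi)-\tfrac12(\psi,\mathcal L\psi)=\int\frac{V'\psi^3}{6W}+O(\|\psi\|_4^4). \tag{13}$$

**Lemma 2.** *Let $\psi=\Lambda_\epsilon A$ with $\|A\|_{H^1}\le M$, and let $\|q+V\psi\|\le M\epsilon^2$. With constants depending on $M$:*

*(a) $P(q)=\epsilon^2[\mathcal P(A)+O(\epsilon)]$.*

*(b) $N(\psi)-\frac12(\psi,\mathcal L\psi)=\epsilon^4\big[-\frac{I\mu}6\int A^3+O(\epsilon)\big]$.*

*If also $A_{XY}\in L^2$, then:*

*(c) $(\psi,\mathcal L\psi)=\epsilon^4\big[I\int(\xi A_X^2+\zeta A_Y^2)+O(\epsilon\|A_{XY}\|)\big]$.*

*(d) $H(q)\le\epsilon^4[\mathcal H(A)+O(\epsilon+\epsilon\|A_{XY}\|)]+C\|q+V\psi\|^2$.*

*Proof.* Any smooth periodic $\omega$ can be written as $\langle\omega\rangle z'+\gamma'$ with $\gamma$ periodic. Changing variables in the first part and integrating by parts in the second gives

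$$\epsilon^2\iint\omega(y)\,w(\epsilon x,\epsilon z(y))\,dx\,dy=\langle\omega\rangle\int w+O(\epsilon\|w_Y\|_1). \tag{14}$$

By Sobolev's inequality, $\|\psi\|_j^j\le C\epsilon^{2j-2}$ for $j=2,3,4$.

For (a), we have $P(q)=P(-V\psi)+O(\epsilon^3)$ and $P(-V\psi)=\int V\psi^2/(2W)+O(\epsilon^4)$. Now apply (14) with $w=A^2$.

For (b), use (13) and (14) with $w=A^3$.

For (c), the integrand in (9) is $\epsilon^6(\varphi^2A_X^2+I\zeta z'A_Y^2)$, by Lemma 1. The second term integrates exactly, and (14) with $w=A_X^2$ handles the first.

Part (d) follows from (11), (b), (c) and $\|\Gamma(\cdot,\psi)+V\psi\|\le C\epsilon^3$. ∎

By (a), there is $\tau=1+O(\epsilon)$ such that $q=-\tau V\Lambda_\epsilon S$ has $P(q)=\delta_\epsilon$. Then (d), with $A=\tau S$, shows that for small $\epsilon$

$$m(\delta_\epsilon)\le\epsilon^4\big(\mathcal H(S)+C\epsilon\big)<0. \tag{15}$$

### 4.3 Existence and Stability

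The following dilation argument, of the kind used in [18], removes any restriction on the size of the waves. It relies on the medium being independent of $x$.

**Lemma 3.** *If $0<P(q)<\delta$, then $H(q)>\dfrac{m(\delta)}{\delta}P(q)$. Moreover, $m(\delta)<0$ for every $\delta>0$.*

*Proof.* Put $\tau=\delta/P(q)>1$ and $q_\tau(x,y)=q(x/\tau,y)$. The integrals of $p$ and $h$ are multiplied by $\tau$, while

$$(q_\tau,Kq_\tau)=\tau\int\frac{|\hat q(k,l)|^2}{F+k^2/\tau^2+l^2}\,dk\,dl>\tau(q,Kq).$$

Hence $m(\delta)\le H(q_\tau)<\tau H(q)$. By (15), there is such a $q$ with $H(q)<0$. ∎

**Lemma 4.** *If $P(q_n)\to\delta>0$ and $H(q_n)\to m(\delta)$, then after translations in $\mathbb R\times2\pi\mathbb Z$ a subsequence converges in $L^2$ to an element of $\mathcal M_\delta$.*

*Proof.* The $q_n$ are bounded in $L^2$, so the $\psi_n=-Kq_n$ are bounded in $H^2$. By (9), (12) and (13),

$$H(q_n)\ge-C\|\psi_n\|_\infty\|\psi_n\|^2 .$$

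Since $m(\delta)<0$, the norms $\|\psi_n\|_\infty$ stay away from zero. After translating and passing to a subsequence, $q_n\rightharpoonup q$ and $\psi_n\to-Kq\neq0$ locally uniformly. By convexity, $0<P(q)\le\delta$.

Let $Z=H-(m(\delta)/\delta)P$, so that $Z(q_n)\to0$. The local part of $Z$ is convex, because $m(\delta)<0$. Split $q_n=q_n^i+q_n^o$ into its parts inside and outside a disc, and split $q$ likewise. Take the disc large enough that $q^i\neq0$. Then

$$Z(q_n)=Z(q_n^i)+Z(q_n^o)-(q_n^o,Kq_n^i).$$

The operator $K$ is compact on functions supported in the disc. Hence the last product tends to $(q^o,Kq^i)$, and $\liminf Z(q_n^i)\ge Z(q^i)$. Also $\limsup P(q_n^o)\le\delta-P(q^i)<\delta$, so Lemma 3 gives $Z(q_n^o)\ge0$ for large $n$.

It follows that $Z(q^i)\le(q^o,Kq^i)$. Letting the radius tend to infinity gives $Z(q)\le0$. Lemma 3 now forces $P(q)=\delta$, and so $q\in\mathcal M_\delta$. Finally, uniform convexity gives

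$$\kappa\|q_n-q\|^2\le P(q_n)-P(q)-(P'(q),q_n-q)\to0 .\qquad∎$$

*Proof of Theorem 2.* Lemma 4 shows that $\mathcal M_\delta$ is nonempty.

Suppose (ii) fails. Then there are solutions $q_n$ whose initial distance to $\mathcal M_\delta$ tends to zero, and times $t_n$ at which the distance is at least $\nu$. By conservation of $P$ and $H$, Lemma 4 applies to $q_n(t_n)$. This is a contradiction, because $\mathcal M_\delta$ is invariant under the translations used there.

For (i), let $q\in\mathcal M_\delta$. There is a multiplier $\lambda$ with $H'(q)+\lambda P'(q)=0$. With $c=c_0-\lambda$, this reads

$$\psi-\Phi_c(y)=-\Phi_c\big(Q^{-1}(Q(y)+q)\big). \tag{16}$$

By Lemma 3, $Z(\tau q)>0=Z(q)$ for $0<\tau<1$, so $(Z'(q),q)\le0$. Since $(P'(q),q)>0$, we get $\lambda\ge-m(\delta)/\delta>0$. Hence $c<c_0$, and $\Phi_c$ is an increasing diffeomorphism.

The left side of (16) is the total stream function in the frame of speed $c$. So $\vartheta$ is a smooth decreasing function of it, and the flow is steady in that frame. Equivalently,

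$$\Delta\psi-F\psi=\Gamma_c(y,\psi). \tag{17}$$

Elliptic regularity gives $\psi\in H^k$ for all $k$.

Suppose that $\psi_+=\max(\psi,0)$ and $\psi_-=\min(\psi,0)$ are both nonzero. The functions $q_\pm=\Gamma_c(\cdot,\psi_\pm)$ are nonzero, live on disjoint sets, and sum to $q$. Thus $P(q_+)+P(q_-)=\delta$, and Lemma 3 gives the contradiction

$$m(\delta)=G(q_+,\psi_+)+G(q_-,\psi_-)\ge H(q_+)+H(q_-)>m(\delta).$$

So $\psi$ does not change sign.

By (17), the function $a=\psi/\varphi$ solves

$$-\nabla\cdot(\varphi^2\nabla a)+\varphi^2\big(V+\Gamma_c/\psi\big)a=0 .$$

The coefficient $V+\Gamma_c/\psi$ is bounded, so the strong maximum principle shows that $a$ has no zero. At infinity this coefficient approaches $V-V_c=\lambda V/(W+\lambda)$, which is bounded below by a positive constant. For small $\kappa$, the function $\exp(-\kappa\sqrt{x^2+y^2})$ is therefore a supersolution outside a disc. Comparison gives exponential decay. ∎

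### 4.4 Persistence of the Lump

**Lemma 5.** *Let $\epsilon\to0$ along a sequence, and let $q=q_\epsilon\in L^2$ satisfy*

$$\epsilon^{-2}P(q)\to\mathcal P(S),\qquad\limsup\epsilon^{-4}H(q)\le\mathcal H(S).$$

*Then $\psi=-Kq$ satisfies $d_\epsilon(\psi)\to0$. Moreover, $\psi=\Lambda_\epsilon A$ with $A$ bounded in $H^1$, $A\to S$ in $L^2\cap L^3$ after translations, and $\epsilon^{-4}(\psi,\mathcal L\psi)\to I\int(\xi S_X^2+\zeta S_Y^2)$.*

*Proof.* Put $a=\psi/\varphi$, so that $\|a\|\le C\epsilon$. Eventually $H(q)\le0$. Then (9), (12), (13) and the Gagliardo–Nirenberg inequality give

$$\|\nabla a\|^2+\|q-\Gamma(\cdot,\psi)\|^2\le C\|a\|_3^3\le C\|a\|^2\|\nabla a\|\le C\epsilon^2\|\nabla a\| .$$

Hence $\|\nabla a\|+\|q-\Gamma(\cdot,\psi)\|\le C\epsilon^2$. The function $A$ defined by $\psi=\Lambda_\epsilon A$ is thus bounded in $H^1$, and $\|q+V\psi\|\le C\epsilon^2$ by (10). Lemma 2(a) gives $\mathcal P(A)\to\mathcal P(S)$.

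Let $B$ be the part of $A$ with zonal wavenumbers $|k|\le\epsilon^{-1/2}$. Then

$$\|A-B\|\le C\epsilon^{1/2},\qquad\|B_{XY}\|\le C\epsilon^{-1/2},\qquad\Big|\int A^3-\int B^3\Big|\le C\epsilon^{1/2}.$$

The form (9) is nonnegative and has coefficients independent of $x$. Its value at $\Lambda_\epsilon A$ is therefore at least its value at $\Lambda_\epsilon B$. Applying Lemma 2(b) to $A$ and Lemma 2(c) to $B$ yields

$$H(q)\ge N(\psi)\ge\epsilon^4\big(\mathcal H(B)-C\epsilon^{1/2}\big).$$

So $B$ is a minimizing sequence for $\mathcal H$, and $B\to S$ in $H^1$ after translations. This gives the convergence of $A$, and also $\epsilon^{-4}N(\psi)\to\mathcal H(S)$. The limit of the quadratic form then follows from Lemma 2(b).

Let $S_\epsilon=\epsilon^2\varphi(y)S(\epsilon(x-x_0),\epsilon(y-y_0))$ be the corresponding translate. Since $z-y$ is bounded, $\|\psi-S_\epsilon\|=o(\epsilon)$. Since $L\varphi=0$, we have $\|\mathcal LS_\epsilon\|\le C\epsilon^2$. Hence

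$$(\Delta-F)(\psi-S_\epsilon)=(q+V\psi)-V(\psi-S_\epsilon)+\mathcal LS_\epsilon$$

is $o(\epsilon)$ in $L^2$, which proves $d_\epsilon(\psi)\to0$. ∎

*Proof of Theorem 3.* (i) By (15), Lemma 5 applies to any sequence of minimizers, so $d_\epsilon(\psi)\to0$. Multiplying (17) by $\psi$ and using (10) gives

$$(\psi,\mathcal L\psi)+\int\frac{\lambda V}{W+\lambda}\psi^2=-\int\frac{V_c'}{2W_c}\psi^3+O(\epsilon^6).$$

The right side is $O(\epsilon^4)$ and $\|\psi\|^2\ge\kappa\epsilon^2$, so $\lambda=O(\epsilon^2)$. Divide by $I\epsilon^4$ and use Lemma 5 and (14):

$$\int(\xi S_X^2+\zeta S_Y^2)+\frac{\lambda}{\epsilon^2}\int S^2=\frac\mu2\int S^3+o(1).$$

Comparison with (8), multiplied by $S$ and integrated, gives $\lambda/\epsilon^2\to1$.

(ii) Suppose the claim fails. Then there are $\nu'\to0$, $\epsilon\to0$, admissible solutions, and times $t_\epsilon$ with $d_\epsilon(\psi(t_\epsilon))>\nu$. By Lemma 1,

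$$\mathcal L\Lambda_\epsilon A_0=-\epsilon^4\varphi\,\big(A_{0,XX}+z'^2A_{0,YY}\big).$$

Consequently $\|q(0)+V\Lambda_\epsilon A_0\|\le C(\nu'\epsilon^2+\epsilon^3)$. By Lemma 2(a) and (d), the data $q(0)$ satisfy the hypotheses of Lemma 5. Since $P$ and $H$ are conserved, so do the functions $q(t_\epsilon)$. Thus $d_\epsilon(\psi(t_\epsilon))\to0$, a contradiction. ∎

## 5 Discussion

The ZK equation proposed in [10] is a true limit of quasigeostrophic dynamics on periodic jets. This is consistent with [11]. A trapped mode stays attached to its jet, whereas a periodic mode can carry an envelope across many jets, and Lemma 1 expresses this difference.

Theorem 1 holds with or without topography. Theorems 2 and 3 need a nonconstant $f'$, and this cannot be avoided for waves of the type constructed here. To see this, let $\psi\ne0$ be a smooth decaying solution of (17) with $c<\min U$, and write $\psi=\Phi_c(y)-\Phi_c(y+\theta)$. Then

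$$-W_c(y+\theta)\,\Delta\theta-U'(y+\theta)\big(2\theta_y+|\nabla\theta|^2\big)=f(y+\theta)-f(y)+Fc\,\theta .$$

Evaluating at a positive maximum or a negative minimum of $\theta$ gives $c\ge-\max f'/F$. For constant $\beta$ this excludes all speeds below $c_0=-\beta/F$, a nonlinear counterpart of Lemma 2 in [11]. The lumps of our first example belong to a higher mode, and we do not control them beyond the ZK time scale.

Several questions remain open. Our stability statements concern the set of minimizers and the shape of the lump. We prove neither uniqueness of the minimizers nor control of the position for all time. We also do not know whether the large waves trap fluid inside closed streamlines. Meanflows whose potential vorticity gradient changes sign require a different method.
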